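\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\def\mC{{\mathbb C}}
\def\mD{{\mathbb D}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}

\begin{document}

\title[Surfaces with $p_g=0$, $K^2=4,5,6$ and $\pi_1=\mZ/3\mZ$]
{Complex surfaces of general type with $p_g=0$, $K^2=4,5,6$ and $\pi_1=\mZ/3\mZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lee and Park constructed a minimal complex surface of general type with $p_g=0$, $K^2=2$ and $H_1=\mZ/3\mZ$. We construct one with $p_g=0$, $K^2=6$ and topological fundamental group $\mZ/3\mZ$, using a plane curve of degree nine with nine $A_5$ points. We also give examples with $K^2=4$ and $K^2=5$. Thus the group $\mZ/3\mZ$ occurs for every $1\le K^2\le 6$.
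\end{abstract}

\maketitle

A minimal complex surface of general type with $p_g=0$ satisfies $1\le K^2\le 9$, and a basic question is which fundamental groups occur for each value of $K^2$ (see the survey~\cite{BCP}). Small groups are hard to realize when $K^2$ is large. Using the $\mQ$-Gorenstein smoothing method of~\cite{LP}, Lee and Park~\cite{LP2} found surfaces with $K^2=2$ and $H_1=\mZ/2\mZ$ or $\mZ/3\mZ$. The fundamental group $\mZ/2\mZ$ was later obtained for all $K^2\le4$~\cite{KLP,Park}. Very recently Szab\'o~\cite{Sz} found, with computer assistance, simply connected surfaces with $K^2=5$ and $6$. The fundamental group $\mZ/3\mZ$ occurs for $K^2=1$ by Reid~\cite{Reid} and Coughlan--Urz\'ua~\cite{CU}, for $K^2=2$ by Bauer--Catanese--Grunewald--Pignatelli~\cite{BCGP}, and for $K^2=3$ by Cartwright--Steger~\cite{CS} (see~\cite[Table 1]{BCP}). We know of no published example with $K^2\ge4$ and $H_1=\mZ/3\mZ$.

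In this paper we realize $\pi_1=\mZ/3\mZ$ for $K^2=4$, $5$ and $6$. The expected number of moduli is $10-2K^2$, so for $K^2\ge5$ one cannot proceed by smoothing a surface $X$ with $H^2(X,T_X)=0$ (cf.~\cite{Lee}). Our first ingredient is an automorphism of order three fixing an elliptic curve, which makes the equivariant count of moduli positive. For $K^2=6$ and $4$ we find the branch curve of the corresponding triple cover near three times a smooth cubic. For $K^2=5$ we smooth a triple cover built from three conics and a line. The second ingredient is the computation of the topological fundamental groups, which is done by hand. Our results are as follows.

\begin{theorem}\label{thm-1}
There is a minimal complex surface of general type with ample canonical class such that $p_g=0$, $K^2=6$ and $\pi_1=\mZ/3\mZ$.
\end{theorem}

\begin{theorem}\label{thm-2}
The same holds with $K^2=5$ and with $K^2=4$. Consequently, minimal complex surfaces of general type with $p_g=0$ and $\pi_1=\mZ/3\mZ$ exist for every $1\le K^2\le6$.
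\end{theorem}

The cases $K^2\le3$ of the last assertion are the earlier results quoted above. We do not decide whether $K^2\ge7$ can occur. Proposition~\ref{pro-limit} shows that in that range no automorphism of order three gives a positive equivariant count of moduli.

Several of our tools have a history. The degeneration in Section~\ref{sec-1} is the deformation to the normal cone, as in Pinkham's smoothing of cones over elliptic curves~\cite{Pin}. The study of trigonal curves through their $j$-maps and braid monodromy is developed in Degtyarev's book~\cite{Deg}. The idea of smoothing an obstructed surface by way of a cyclic quotient was used by Y.~Lee~\cite{Lee}.

\section{The main construction of surfaces with $K^2=6,\,4$ and $\pi_1=\mZ/3\mZ$}
\label{sec-1}

Fix $n\in\{2,3\}$ and put $d=3n$. The surface constructed in this section has $K^2=2n$.

\medskip

{\em Notations.} We put $\omega=e^{2\pi i/3}$ and write $e(\cdot)$ for the topological Euler number. An $A_5$ point of a curve is a singularity $y^2=x^6$. A meridian of a curve in a surface is the boundary of a small transversal disk at a smooth point.

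\medskip

Let $E^\circ=\{4\xi^3+27\eta^2=1\}\subset\mC^2$, and let $E=E^\circ\cup\{o\}$ be its completion to an elliptic curve. Regard $\xi$ and $\eta$ as sections of $\cO_E(2o)$ and $\cO_E(3o)$. They have no common zero, and $4\xi^3+27\eta^2=\delta^6$, where $\delta$ is the canonical section of $\cO_E(o)$. The curve $E^\circ$ is the Milnor fiber of the discriminant of $w^3+\xi w+\eta$. Following the three roots therefore identifies $\pi_1(E^\circ)$ with the commutator subgroup of the braid group $\langle\sigma_1,\sigma_2\rangle$ on three strands. This subgroup is free~\cite{GL} with basis
\[
u=\sigma_1^{-1}\sigma_2,\qquad v=\sigma_2\sigma_1^{-1}.
\]
Let $\psi:C\to E$ be the unramified cyclic cover of degree $d$ given by $u\mapsto0$, $v\mapsto1\in\mZ/d\mZ$. Let $g$ be a deck transformation of order three, and put $N=\psi^*\cO_E(o)$ and $C^\circ=\psi^{-1}(E^\circ)$. We keep the names $\xi,\eta,\delta$ for the pull-backs to $C$.

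Embed $C$ as a plane cubic. The translation $g$ has order three, so it extends to $\mP^2$. It fixes no line pointwise, since it acts freely on $C$. Hence $g=\mathrm{diag}(1,\omega,\omega^2)$ in suitable coordinates. Choose a general line $\ell$. If $d=9$, put $P=\mP^2$. If $d=6$, let $P$ be the blow-up of $\mP^2$ along the orbit of one point of $\ell\cap C$; this orbit is not collinear. In both cases $P$ is a del Pezzo surface of degree $d$, and $C$ is the zero set of a section $f$ of $M=\cO_P(-K_P)$. The triangle $\ell\cup g\ell\cup g^2\ell$ gives a second section $h$.

The automorphism $g$ has three fixed points on $P$ and acts trivially on the fibers of $M$ over them. The eigensections $f$ and $h$ do not vanish at these points, so they are invariant. The curves $C_\lambda=\{f+\lambda h=0\}$ have non-constant $j$-invariant, because the pencil contains a triangle.

Both $M|_C$ and $N$ descend to line bundles of degree $n$ on $C/\langle g\rangle$, and two such bundles differ by a translation. After composing $\psi$ with a translation we may thus identify $M|_C$ with $N$ equivariantly. For $i=2,3$ we have $H^1(P,M^{i-1})=0$. So we can choose a subspace $V_i\subset H^0(P,M^i)^g$ which restricts isomorphically onto $H^0(C,N^i)^g$, and $\dim V_i=in$. Let $a_0\in V_2$ and $b_0\in V_3$ restrict to $\xi$ and $\eta$.

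\medskip

\noindent{\bf Main Construction.} Let $w$ be the tautological section on the total space of $M$. For $s=(\lambda,t,a,b)\in\mC^2\times V_2\times V_3$ near $s_0=(0,0,a_0,b_0)$, put
\[
P_s=\{f+\lambda h=tw\},\qquad B_s=P_s\cap\{w^3+aw+b=0\}.
\]
The $P_s$ form a smooth family of surfaces, the $B_s$ form a proper family of curves, and all of them are $g$-invariant. If $t=0$, then $P_s$ is the total space of $M|_{C_\lambda}$. If $t\ne0$, then $P_s$ projects isomorphically onto $P$, and $B_s$ becomes the zero set of
\begin{equation}\label{eq-F}
F=(f+\lambda h)^3+t^2a\,(f+\lambda h)+t^3b\ \in H^0(P,M^3)^g .
\end{equation}

Over $C^\circ$ the curve $B_{s_0}$ is an unramified triple cover. This cover is connected, because $u$ permutes the roots cyclically. At each of the $d$ zeros of $\delta$, the cubic $w^3+\xi w+\eta$ has one simple and one double root, and its discriminant vanishes to order six. Thus $B_{s_0}$ is irreducible with elliptic normalization. Its singularities are $d$ points of type $A_5$, which form $n$ orbits under $g$.

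\begin{proposition}\label{pro-arc}
There is an analytic arc $s(\tau)$ with $s(0)=s_0$ and $t(\tau)\ne0$ for $\tau\neq0$, along which the family $(P_s,B_s)$ is analytically trivial near each point of $B_{s_0}$.
\end{proposition}

\begin{proof}
Near a singular point of $B_{s_0}$ the family of pairs is induced from the versal family $y^2=x^6+c_4x^4+\dots+c_0$. Let $\Sigma$ be the germ at $s_0$ defined by $c_0=\dots=c_4=0$ at one point of each orbit. By symmetry, the family over $\Sigma$ is trivial near all $d$ points. We have imposed $5n$ equations on $5n+2$ parameters, so $\dim\Sigma\ge2$. It suffices to show that $\dim(\Sigma\cap\{t=0\})\le1$.

Let $(\lambda,0,a,b)\in\Sigma$ be near $s_0$. On $C_\lambda$ the sections $a$ and $b$ have no common zero. The section $\Delta=4a^3+27b^2$ has degree $6d$ and has $d$ zeros of order six. Hence $J=4a^3/\Delta:C_\lambda\to\mP^1$ has degree $6d$, and its ramification indices over $0,1,\infty$ are divisible by $3,2,6$ respectively. These three fibers contribute at least $4d+3d+5d=12d$ to the degree of the ramification divisor. By the Hurwitz formula that degree is $12d$, so $J$ is unramified elsewhere.

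There are only finitely many covers of $\mP^1$ of degree $6d$ branched over $0,1,\infty$. So $j(C_\lambda)$ takes finitely many values, and $\lambda=0$ near $s_0$. Moreover $J$ belongs to a finite list up to translations of $C$. Its polar divisor lies in $|N^6|$, which leaves finitely many translations. Finally, $J$ determines the divisors of $a|_C$ and $b|_C$ and the ratio $a^3/b^2$ on $C$. It therefore determines $(a,b)\in V_2\times V_3$ up to the scaling $(\mu^2a,\mu^3b)$, $\mu\in\mC^*$. This gives the required bound.
\end{proof}

Fix a Hermitian metric on $M$ and a number $r$ such that $B_s\subset\{|w|<r\}$ for all $s$ near $s_0$. Put $U_s=P_s\cap\{|w|\le r\}$.

\begin{lemma}\label{lem-isotopy}
For small real $\tau\ge0$ there are diffeomorphisms of pairs $(U_{s_0},B_{s_0})\to(U_{s(\tau)},B_{s(\tau)})$, depending smoothly on $\tau$ and starting at the identity.
\end{lemma}

\begin{proof}
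The $U_{s(\tau)}$ form a smooth proper family of manifolds with boundary. By Proposition~\ref{pro-arc}, the field $\partial/\partial\tau$ has local lifts tangent to the boundary, to the smooth part of the family of curves, and to the arcs traced by their singular points. Patch these lifts by a partition of unity and integrate.
\end{proof}

Now fix $s=s(\tau)$ with $\tau>0$ small, and regard $B=B_s$ as a curve in $P$. It is irreducible, its singularities are $d$ points of type $A_5$, and $e(B)=-d$. Being close to $C$, it misses the fixed points of $g$. For $d=9$ it is a plane curve of degree nine.

With $F$ as in~\eqref{eq-F}, let $Y'=\{z^3=F\}$ be the cyclic triple cover of $P$ in the total space of $M$. Let $Y$ be its minimal resolution. The composite $\tilde g$ of $g$ with $z\mapsto\omega z$ is an automorphism of $Y'$ of order three. Over a fixed point of $g$ it multiplies $z\ne0$ by $\omega$. So $\tilde g$ acts freely on $Y'$ and on $Y$. We define
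\[
S=Y/\langle\tilde g\rangle .
\]

\begin{proposition}\label{pro-inv}
The class $K_S$ is ample, $K_S^2=2n$ and $\chi(\cO_S)=1$.
\end{proposition}

\begin{proof}
The surface $Y'$ has $d$ singular points $z^3=y^2-x^6$. Each is resolved by the weighted blow-up with weights $(1,3,2)$ on $(x,y,z)$. The exceptional curve $\Gamma_i$ is smooth elliptic with $\Gamma_i^2=-1$, and $z$ vanishes to order two along it. Let $H$ be the pull-back of $M$ to $Y$, and let $R$ be the proper transform of the irreducible curve $\{z=0\}$. Then $H^2=3d$, and $K_{Y'}$ is the pull-back of $M$. Hence
\[
K_Y\sim H-\sum\Gamma_i,\qquad R\sim H-2\sum\Gamma_i,\qquad 2K_Y\sim H+R .
\]
It follows that $K_Y^2=2d$, $K_Y\cdot\Gamma_i=1$ and $K_Y\cdot R=d$. Any other irreducible curve $\Gamma$ has $2K_Y\cdot\Gamma\ge H\cdot\Gamma>0$. So $K_Y$ is ample by the Nakai criterion. Also
\[
e(Y)=3e(P)-2e(B)-d=3(12-d)+2d-d=36-2d ,
\]
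and Noether's formula gives $\chi(\cO_Y)=3$. The assertions follow because $Y\to S$ is unramified of degree three.
\end{proof}

We show in Section~\ref{sec-2} that $\pi_1(S)=\mZ/3\mZ$. Then $q(S)=0$, and so $p_g(S)=0$. Taking $n=3$ gives Theorem~\ref{thm-1}, and taking $n=2$ gives the case $K^2=4$ of Theorem~\ref{thm-2}.

\section{Proof of $\pi_1(S)=\mZ/3\mZ$}
\label{sec-2}

The idea is to find a loop in $C$ over which the three sheets of $B$ trace an unknot.

\begin{proposition}\label{pro-cyclic}
The group $\pi_1(P\setminus B)$ is cyclic, generated by a meridian of $B$.
\end{proposition}

\begin{proof}
The set $U=U_s=\{|f+\lambda h|\le r|t|\}\subset P$ is a tubular neighborhood of $C_\lambda$. So the closure $P'$ of $P\setminus U$ is a deformation retract of $P\setminus C_\lambda$. The complement of a smooth plane cubic has cyclic fundamental group, generated by a meridian (Zariski; see~\cite[Chapter 4]{Dim}). Such a complement is Zariski open in $P\setminus C_\lambda$. Hence $\pi_1(P')$ is cyclic and is generated by a meridian of $C_\lambda$.

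By Lemma~\ref{lem-isotopy} we identify $(U,B)$ with $(U_{s_0},B_{s_0})$. Thus $U$ is a disk bundle over $C$. Over $C^\circ$ it has the section $\kappa=r\delta/|\delta|$, with values in $\partial U$. Let $\mD$ be the fiber over a base point of $C^\circ$, and use the value of $\kappa$ there as base point. Let $\rho$ be the loop $\partial\mD$. During the isotopy this loop stays in $\{|w|=r\}$, so the intersection number of $\mD$ with $\{w=0\}$ remains one. Therefore $\rho$ is homologous in $P\setminus C_\lambda$ to a meridian of $C_\lambda$, and it generates $\pi_1(P')$.

Over $C^\circ$ the space $U\setminus B$ is a fiber bundle with fiber $\mD\setminus B$. The remaining $d$ fibers have real codimension two. So $\pi_1(U\setminus B)$ is generated by $\kappa_*\pi_1(C^\circ)$ and by the meridians $x_1,x_2,x_3$ which generate $\pi_1(\mD\setminus B)$. The section $\kappa$ lies in $P'$, and $\rho=x_1x_2x_3$. By van Kampen's theorem, $x_1,x_2,x_3$ generate $\pi_1(P\setminus B)$.

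Let $\theta:\pi_1(C^\circ)\to\pi_1(P')$ be induced by $\kappa$. Since $\delta$ has simple zeros, $\theta$ sends a small positive loop around any puncture to $\rho$. The elements $u_j=v^juv^{-j}$ lie in $\pi_1(C^\circ)$, and
\[
u_{j+1}u_j^{-1}=v^j(vuv^{-1}u^{-1})v^{-j}.
\]
By Nielsen's theorem~\cite[Theorem 3.9]{MKS}, the commutators of any two bases of a free group of rank two are conjugate up to inversion. So $vuv^{-1}u^{-1}$ is freely homotopic in $E^\circ$ to a small loop around $o$. Hence $u_{j+1}u_j^{-1}$ is freely homotopic in $C^\circ$ to a small loop around a puncture, with orientation independent of $j$. This gives $\theta(u_j)=\theta(u_0)\rho^{\pm j}$ with a fixed sign. We choose $j$ so that $\theta(u_j)=1$.

In the trivialization of $N$ by $\delta$, the curve $B$ traces the braid $u_j$ over the loop $u_j$. The section $\kappa$ stays on the positive real axis, outside a disk containing the three roots. So conjugation by $\kappa_*(u_j)$ acts on $x_1,x_2,x_3$ by the Artin action of $u_j$. But $\kappa_*(u_j)$ is trivial in $\pi_1(P\setminus B)$. This group is therefore a quotient of
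\[
\langle x_1,x_2,x_3\mid u_j(x_i)=x_i,\ i=1,2,3\rangle .
\]
By Artin's theorem~\cite[Theorem 2.2]{Bir}, the latter is the fundamental group of the complement in $S^3$ of the closed braid $u_j$. As $u_j$ is conjugate to $\sigma_1^{-1}\sigma_2$, its closure is the unknot. So the group is cyclic and is generated by $x_1$.
\end{proof}

\begin{proposition}
The surface $Y$ is simply connected, and $\pi_1(S)=\mZ/3\mZ$.
\end{proposition}

\begin{proof}
The inverse image $Y^\circ\subset Y$ of $P\setminus B$ is a connected unramified triple cover. By Proposition~\ref{pro-cyclic}, $\pi_1(Y^\circ)$ is generated by $x_1^3$. This loop is a meridian of $R$, so it is trivial in $Y$. Since $\pi_1(Y^\circ)\to\pi_1(Y)$ is surjective, $\pi_1(Y)=1$.
\end{proof}

\section{A surface with $K^2=5$ and $\pi_1=\mZ/3\mZ$}
\label{sec-3}

From here on the notation is independent of Sections~\ref{sec-1} and~\ref{sec-2}. We need three smooth conics $Q_1,Q_2,Q_3$ and a line $L$ in $\mP^2$ whose intersection divisors are
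\begin{equation}\label{eq-conf}
\begin{gathered}
Q_i\cdot Q_j=3p_{ij}+q_{ij}\quad(i<j),\\
L\cdot Q_1=2q_{13},\qquad L\cdot Q_2=q_{23}+q_0,\qquad L\cdot Q_3=q_{13}+q_{23},
\end{gathered}
\end{equation}
where the seven points are distinct. We use the same letter for a curve, its equation and its proper transforms.

\begin{lemma}\label{lem-conf}
Such a configuration exists. Every first order deformation of the curves and points which preserves~\eqref{eq-conf} is trivial up to a projective transformation.
\end{lemma}

\begin{proof}
We work over $\mC$ or over $\mC[\epsilon]/(\epsilon^2)$. Choose coordinates $(x:y:z)$ in which $Q_3=yz-x^2$ and
\[
q_{13}=(0:1:0),\quad q_{23}=(0:0:1),\quad p_{13}=(1:1:1),\quad p_{23}=(b:b^2:1).
\]
Here $b$ and $m=1-b$ are units, and $L=\{x=0\}$. The conditions on $Q_1\cdot Q_3$, $L\cdot Q_1$ and $Q_2\cdot Q_3$ say that, up to scalars,
\[
Q_1=Q_3+(y-2x+z)(x-z),\qquad Q_2=aQ_3+(y-2bx+b^2z)(y-bx)
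\]
for some $a$. The conic $Q_1$ is parametrized by $(1:r^2-r+1:r+1)$. On it we have $Q_3=r^3$ and
\[
Q_2=r^4+(a+b^2-2)r^3+3mr^2+m^2(m-3)r+m^3 .
\]
The condition on $Q_1\cdot Q_2$ is that this polynomial has the form $(r+c)^3(r+c')$, that is,
\[
a+b^2-2=3c+c',\quad m=c(c+c'),\quad m^2(m-3)=c^2(c+3c'),\quad m^3=c^3c' .
\]
Put $k=c+c'$. The second equation shows that $c$ and $k$ are units. The fourth then gives
\[
c'=k^3,\qquad c=k-k^3,\qquad m=k^2-k^4 .
\]
The third becomes $k(k+1)(k^4-k^3+2k+1)=0$. Since $k(k+1)$ divides the unit $c$, it is equivalent to
\begin{equation}\label{eq-k}
k^4-k^3+2k+1=0 .
\end{equation}
This polynomial is irreducible modulo $2$, hence over $\mQ$, so its roots are simple. Therefore $k$ is constant in a first order deformation. All the other data are determined by $k$, which proves the second assertion.

Conversely, let $k$ be a complex root of~\eqref{eq-k}, and define $c,c',m,b,a$ by the formulas above. Then $c,c',m\ne0$, and
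\[
b=k^3-k^2-2k,\quad c-c'=k-2k^3,\quad a=-5k^2-6k-2,\quad a+b^2=2+3k-2k^3
\]
are nonzero by irreducibility. The determinant of $Q_2$ is $a^3$ times that of $Q_3$, so $Q_2$ is smooth. The four marked points on $Q_3$ are distinct. The points $p_{12}$ and $q_{12}$, given by $r=-c$ and $r=-c'$, are distinct and lie off $Q_3\cup L$. Finally $q_0=(0:-a-b^2:1)$ lies off $Q_3$.
\end{proof}

\noindent{\bf Main Construction.} Blow up three times over each $p_{ij}$ so as to separate the two conics there, and call the result $V$. Over $p_{ij}$ we get a chain $A_{ij}$ of two $(-2)$-curves, and a $(-1)$-curve $E_{ij}$ which meets both conics. Put $A=A_{12}+A_{13}+A_{23}$.

Next blow up $q_{23}$, with exceptional curve $G_0$, and then $G_0\cap Q_2$, with exceptional curve $E$. Finally blow up $q_{13}$, then $G_1\cap L\cap Q_1$, then $G_2\cap L$, where $G_1,G_2,E'$ denote the successive exceptional curves. The resulting surface $Z=\mP^2\sharp14\overline{\mP}^2$ contains a cycle $\cC$ of seven rational curves,
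\[
\underset{Q_1}{\overset{-4}{\circ}}-\underset{Q_2}{\overset{-4}{\circ}}-\underset{L}{\overset{-3}{\circ}}-\underset{G_0}{\overset{-2}{\circ}}-\underset{Q_3}{\overset{-4}{\circ}}-\underset{G_1}{\overset{-2}{\circ}}-\underset{G_2}{\overset{-2}{\circ}},
\]
in which $G_2$ also meets $Q_1$. It is disjoint from $A$, and we put $D=\cC+A$. If $\ell$ is the class of a line and $e_1,\dots,e_{14}$ are the total exceptional classes, then $\cC\sim7\ell-2\sum e_i$. Thus
\begin{equation}\label{eq-line}
2K_Z+\cC\sim\ell .
\end{equation}

Let $\nu:Z\to W$ be the contraction of $A$ and of the chain $\cC-Q_1$. Then $W$ is a projective surface with three $A_2$ points and one further cyclic quotient singularity, which lies on $\overline Q=\nu(Q_1)$. Consider the rational functions $\phi=Q_1Q_3/x^4$ and $\phi'=Q_2/x^2$. Their orders of vanishing are as follows.
\begin{equation}\label{eq-orders}
\begin{array}{c|ccccccccc}
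 &Q_1&Q_2&L&G_0&Q_3&G_1&G_2&E&E'\\ \hline
\phi&1&0&-4&-3&1&-2&-5&-3&-9\\
\phi'&0&1&-2&-1&0&-2&-4&0&-6
\end{array}
\end{equation}
Along the two components of $A_{ij}$ and along $E_{ij}$, each function has orders of the form $s,2s,3s$. For $\phi$ we have $s=1$ or $2$. In particular, the cube roots of $\phi$ and $\phi'$ are unramified over $Z\setminus D$.

Let $\pi:X\to W$ be the normalization of $W$ in $\mC(W)(\sqrt[3]{\phi})$, with Galois group $G=\mZ/3\mZ$. It is branched exactly along $\overline Q$ and at the three $A_2$ points. Over the latter points $X$ is smooth.

\begin{lemma}\label{lem-X}
The surface $X$ has a single singular point $o$, of type $\frac1{441}(1,41)$. In orbifold coordinates at $o$, the group $G$ multiplies one coordinate by the cube roots of unity. Moreover $K_X$ is ample, $K_X^2=5$ and $e(X)=7$.
\end{lemma}

\begin{proof}
Since $K_Z+\cC$ is numerically trivial on $\cC$, the pair $(W,\overline Q)$ is log canonical. On the smooth local cover of the singular point on $\overline Q$, the two branches of $\overline Q$ therefore become a node. So the pair is locally a toric surface with its boundary. The lattice of this toric surface is the local fundamental group of $W\setminus\overline Q$. It has as a basis the meridians $\beta$ of $Q_1$ and $\alpha$ of $Q_2$ near $q_{12}$. The self-intersection numbers show that the meridians of $Q_1,Q_2,L,G_0,Q_3,G_1,G_2,Q_1$ are, in this order,
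\begin{equation}\label{eq-mer}
\begin{gathered}
\beta,\quad\alpha,\quad4\alpha-\beta,\quad11\alpha-3\beta,\quad18\alpha-5\beta,\\
61\alpha-17\beta,\quad104\alpha-29\beta,\quad147\alpha-41\beta .
\end{gathered}
\end{equation}
By~\eqref{eq-orders}, the cover corresponds to the sublattice with basis $\alpha,3\beta$. There the cone has primitive generators $3\beta$ and $441\alpha-41(3\beta)$, and $G$ is generated by the class of $\beta$. This proves the first two assertions.

We have $K_X=\pi^*(K_W+\frac23\overline Q)$, and
\[
H:=\nu^*(K_W+\tfrac23\overline Q)=K_Z+\tfrac1{21}(14Q_1+19Q_2+20L+20G_0+20Q_3+18G_1+16G_2),
\]
as one checks by intersecting with the contracted curves. Then $H\cdot Q_1=1$ and $H\cdot K_Z=1$. So $H^2=5/3$ and $K_X^2=5$. By~\eqref{eq-line}, $H-\frac12\ell$ is numerically a combination of all the components of $\cC$ with positive coefficients. An irreducible curve outside $D$ either meets $\ell$ positively or is one of $E_{ij},E,E'$, all of which meet $\cC$. Thus $H$ is positive on every curve not contracted by $\nu$, and $K_X$ is ample.

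Finally $e(W)=17-12=5$. The branch locus consists of three points and a rational curve with two points identified, so it has Euler number $4$. Hence $e(X)=3\cdot5-2\cdot4=7$.
\end{proof}

\begin{lemma}\label{lem-H2}
$H^2(X,T_X)^G=0$.
\end{lemma}

\begin{proof}
Put $\mathcal T=T_Z(-\log D)$. An element of $H^1(Z,\mathcal T)$ is a first order deformation of $Z$ together with all the components of $D$. A $(-1)$-curve extends uniquely to any deformation and can be blown down in it. We may therefore undo the fourteen blow-ups, arriving at the trivial deformation of $\mP^2$. Every exceptional curve of $Z\to\mP^2$ is a $(-1)$-curve or lies in $D$, so all of them deform. Hence each center lies on the same curves as before, and the deformed plane curves satisfy~\eqref{eq-conf}. By Lemma~\ref{lem-conf} we may take the curves and the points to be constant. The later centers are transversal intersections of constant curves, so they are constant too. Thus $H^1(Z,\mathcal T)=0$. Summing over the components $D_i$ of $D$, we find
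\[
\chi(\mathcal T)=2K_Z^2-10-\sum(D_i^2+1)=-20+20=0 .
\]
It follows that $H^2(Z,\mathcal T)=0$.

Near the chain $\cC-Q_1$ the pair $(Z,D)$ is toric, so $\mathcal T$ is trivial there. Near $A_{ij}$, the toric structure gives a free subsheaf of $\mathcal T$ whose quotient is supported on two disks transversal to the chain. The singularities of $W$ are rational, so $R^1\nu_*\mathcal T=0$. Hence $H^2(W,\nu_*\mathcal T)=0$.

The reflexive sheaf $(\pi_*T_X)^G$ equals $T_W(-\log\overline Q)$ on the smooth locus of $W$. It therefore contains $\nu_*\mathcal T$ with quotient of finite length, and its $H^2$ vanishes as well.
\end{proof}

\begin{proposition}
The surface $X$ has a $\mQ$-Gorenstein smoothing. A general fiber $X_t$ has ample canonical class, $K^2=5$ and $\chi(\cO_{X_t})=1$.
\end{proposition}

\begin{proof}
Let $\xi,\eta$ be the orbifold coordinates at $o$, and put $u=\xi^{21}$, $v=\eta^{21}$, $w=\xi\eta$. The germ $(X,o)$ has the $\mQ$-Gorenstein smoothing~\cite{Wahl}
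\[
\{uv=w^{21}+t\}\big/\tfrac1{21}(1,-1,2),
\]
whose Milnor fiber is the rational ball $B_{21,2}$. The group $G$ fixes $u,v$ and acts by $w\mapsto\omega w$, so this smoothing is equivariant.

We apply the local-to-global argument of~\cite{Wahl,LP} equivariantly. Cover $X$ by $G$-invariant Stein open sets, only one of which contains $o$. Take the smoothing above on that set and the trivial deformation on the others. The overlaps are smooth and Stein and $G$ is finite. So equivariant gluing maps modulo $t^j$ lift to equivariant isomorphisms modulo $t^{j+1}$. The obstruction to making these satisfy the cocycle condition lies in $H^2(X,T_X)^G$, which is zero by Lemma~\ref{lem-H2}. We obtain a formal arc in the space of $\mQ$-Gorenstein deformations of $X$ along which the local smoothing parameter is nonzero. By Artin approximation there is a convergent arc with the same property.

Ampleness of $K$ and the value of $K^2$ persist in a small $\mQ$-Gorenstein deformation. Since $e(B_{21,2})=1$, Lemma~\ref{lem-X} gives $e(X_t)=7$. So $\chi(\cO_{X_t})=1$ by Noether's formula.
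\end{proof}

It remains to prove that $\pi_1(X_t)=\mZ/3\mZ$. This gives $q=p_g=0$ and completes the proof of Theorem~\ref{thm-2}.

\section{Proof of $\pi_1(X_t)=\mZ/3\mZ$}
\label{sec-4}

Let $\Pi$ be the quotient of $\pi_1(Z\setminus D)$ by the normal closure of the cube of a meridian of $Q_1$. The inverse image of $Z\setminus D$ in $X$ is obtained from $X\setminus\{o\}$ by removing three smooth points and the ramification curve. So $\pi_1(X\setminus\{o\})$ is a subgroup of index three in $\Pi$.

Let $\Lambda\subset\Pi$ be the image of the local group $\mZ\alpha\oplus\mZ\beta$, written additively. The first and last elements of~\eqref{eq-mer} are both meridians of $Q_1$. Hence in $\Lambda$ we have
\begin{equation}\label{eq-rel}
3\beta=0,\qquad441\alpha=0 .
\end{equation}
Since $Z\setminus D$ contains $\mP^2\setminus(Q_1\cup Q_2\cup Q_3\cup L)$ as a Zariski open set, $\Pi$ is generated by meridians of these four curves. In particular it is generated by the conjugates of $\Lambda$.

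\begin{lemma}\label{lem-central}
The meridian $\mu=4\alpha-\beta$ of $L$ is central in $\Pi$.
\end{lemma}

\begin{proof}
The total transform in $Z$ of the line $L$ is supported on the chain
\[
E-G_0-L-E'-G_2-G_1 .
\]
A plumbing neighborhood $\cN$ of this chain contains a general line close to $L$. By Zariski's theorem~\cite[Chapter 4]{Dim}, loops in a general line generate the fundamental group of the complement of a plane curve. So $\pi_1(\cN\setminus D)\to\Pi$ is surjective.

Each of $G_0,L,G_1,G_2$ meets the rest of $D$ in exactly two points. The parts of $\cN\setminus D$ near $G_0\cup L$ and near $G_1\cup G_2$ are therefore homotopy equivalent to $2$-tori. The parts near $E$ and $E'$ are disk bundles over annuli. The one near $E$ is attached at one end only, so it does not affect $\pi_1$. The one near $E'$ joins the two tori and identifies $\mu$ with the inverse of a meridian of $G_2$. Thus $\pi_1(\cN\setminus D)$ is generated by two abelian subgroups, both of which contain $\mu$.
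\end{proof}

The next lemma is the analogue for our sextic $Q_1Q_2Q_3$ of Zariski's condition that six cusps do not lie on a conic.

\begin{lemma}\label{lem-conic}
No conic, smooth or not, meets $Q_3$ at $p_{13}$ and $p_{23}$ and meets $Q_1$ at $p_{12}$ with multiplicity at least two at each of these points.
\end{lemma}

\begin{proof}
We use the notation from the proof of Lemma~\ref{lem-conf}. By the conditions on $Q_3$, such a conic has the form $\lambda_0Q_3+\lambda_1(y-(1+b)x+bz)^2$. Its restriction to $Q_1$ is $r^2\bigl(\lambda_0r+\lambda_1(r-m)^2\bigr)$. A double root at $r=-c\ne0$ forces $\lambda_1\ne0$ and $c^2=m^2$. Then $k^2=1$, contrary to~\eqref{eq-k}.
\end{proof}

\begin{lemma}\label{lem-pencil}
Let $\Phi=Q_1+Q_2+Q_3\subset V$ and $V^\circ=V\setminus(\Phi\cup A)$. Then $\pi_1(V^\circ)$ has an abelian subgroup of index at most two.
\end{lemma}

\begin{proof}
The divisor $\Phi\in|-2K_V|$ is a triangle of $(-2)$-curves. As $K_V^2=0$, the Riemann--Roch theorem gives a divisor $\Gamma\in|-K_V|$. Write $\Gamma=\Gamma'+\Gamma''$, where $\Gamma'$ is the part supported on $\Phi$. From $\Phi\cdot Q_i=\Gamma\cdot Q_i=0$ we get $\Gamma''\cdot\Phi=0$, so $\Gamma''$ is disjoint from $\Phi$. Then $\Gamma'\cdot Q_i=0$ for all $i$, so $\Gamma'$ is an integer multiple of $\Phi$. Comparing degrees in $\mP^2$ gives $\Gamma'=0$.

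Thus $\Phi$ and $2\Gamma$ span a pencil without base points. The member $\Phi$ is reduced and connected of arithmetic genus one. So the general member $F$ is a smooth elliptic curve, and it is disjoint from $A$. Since $A$ is negative definite, it contains no member of the pencil. We get a surjection $V^\circ\to\mC$. For $\zeta\in\mC$, let $m_\zeta$ be the greatest common divisor of the multiplicities of the components of its fiber over $\zeta$. There is an exact sequence
\[
\pi_1(F)\longrightarrow\pi_1(V^\circ)\longrightarrow\mathop{\ast}_{\zeta}\,\mZ/m_\zeta\mZ\longrightarrow1 .
\]
Indeed, the map is a fiber bundle away from finitely many fibers. Putting back a component of multiplicity $j$ over $\zeta$ kills a meridian which projects to the $j$-th power of a loop around $\zeta$.

The member of the pencil over $\zeta$ maps to a plane sextic whose equation is an $m_\zeta$-th power. So $m_\zeta$ divides $6$. This sextic meets $Q_i$ and $Q_j$ with multiplicity six at $p_{ij}$. By Lemma~\ref{lem-conic} it is not a triple conic, so $m_\zeta\le2$. If $m_\zeta=2$ for two values of $\zeta$, the pencil of sextics would be spanned by two squares. Then $Q_1Q_2Q_3$ would be a product of two cubics, which is impossible. Hence the free product has order at most two, and the image of $\pi_1(F)=\mZ^2$ is the required subgroup.
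\end{proof}

\begin{proposition}
$\Pi=(\mZ/3\mZ)^2$ and $\pi_1(X_t)=\mZ/3\mZ$.
\end{proposition}

\begin{proof}
Put $\overline\Pi=\Pi/\langle\mu\rangle$. In the image of $\Lambda$ in $\overline\Pi$ we have $\beta=4\alpha$. Then~\eqref{eq-rel} gives $12\alpha=441\alpha=0$, so $3\alpha=0$ and $\alpha=\beta$. Thus $\overline\Pi$ is generated by the conjugates of $\beta$, which have order dividing three.

The set $V^\circ\setminus L$ is Zariski open in $Z\setminus D$, and killing $\mu$ amounts to putting $L$ back. So $\overline\Pi$ is a quotient of $\pi_1(V^\circ)$. It has no subgroup of index two, so it is abelian by Lemma~\ref{lem-pencil}. Hence it is cyclic, generated by $\beta$. By Lemma~\ref{lem-central}, $\Pi$ is then abelian, and so $\Pi=\Lambda$.

The sphere $E$ meets $D$ transversally in one point of $Q_2$ and one point of $G_0$. By~\eqref{eq-mer} this gives $\alpha+(11\alpha-3\beta)=0$. Together with~\eqref{eq-rel} we get $3\alpha=3\beta=0$ in $\Pi$. On the other hand, by~\eqref{eq-orders} the cube roots of $\phi$ and $\phi'$ define a homomorphism $\Pi\to(\mZ/3\mZ)^2$ with $\beta\mapsto(1,0)$ and $\alpha\mapsto(0,1)$. Therefore $\Pi=(\mZ/3\mZ)^2$ and $\pi_1(X\setminus\{o\})=\mZ/3\mZ$.

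The manifold $X_t$ is obtained from $X$ by replacing a conical neighborhood of $o$ with $B_{21,2}$. The map $\pi_1(\partial B_{21,2})=\mZ/441\mZ\to\pi_1(B_{21,2})=\mZ/21\mZ$ is surjective. By van Kampen's theorem, $\pi_1(X_t)$ is the quotient of $\pi_1(X\setminus\{o\})$ by the $21$st power of one element. Since $3$ divides $21$, this quotient is $\mZ/3\mZ$.
\end{proof}

We end by showing why a symmetry of order three gives no positive count of moduli beyond $K^2=6$.

\begin{proposition}\label{pro-limit}
Let $S$ be a minimal surface of general type with $p_g=0$, $K^2\ge7$ and $H_1=\mZ/3\mZ$. If $G=\mZ/3\mZ$ acts faithfully on $S$, then $\dim H^1(S,T_S)^G\le\dim H^2(S,T_S)^G$.
\end{proposition}

\begin{proof}
The fixed locus consists of $n_1$ points of type $\frac13(1,1)$, $n_2$ points of type $\frac13(1,2)$, and a smooth curve $R$, possibly empty or disconnected. Put $\chi_R=\chi(\cO_R)$ and $e_0=n_1+n_2+2\chi_R$. The real parts of the holomorphic Lefschetz formulas for $\cO_S$ and $T_S$ give
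\begin{gather*}
1=\tfrac16n_1+\tfrac13n_2+\tfrac12\chi_R+\tfrac13R^2,\\
3\chi(T_S)^G=2K^2-10+\tfrac23(n_1-n_2)+3\chi_R+\tfrac13R^2 .
\end{gather*}
Eliminating $R^2$ and using $H^0(S,T_S)=0$, we get
\[
\dim H^1(S,T_S)^G-\dim H^2(S,T_S)^G=\tfrac13(9-2K^2+e_0)-\tfrac12n_1-\tfrac32\chi_R .
\]
Since $b_2=10-K^2\le3$, the topological Lefschetz formula gives $9-K^2\le e_0\le12-K^2$. Let $\gamma$ be the sum of the genera of the components of $R$. The sum of the mod $3$ Betti numbers of $S$ is $16-K^2$, so Smith's inequality reads $e_0+4\gamma\le16-K^2$. Hence $\gamma\le1$ and $\chi_R\ge0$. The difference above is therefore at most $7-K^2\le0$.
\end{proof}

\end{document}
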